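\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SN}{\mathcal{SN}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\non}{\mathsf{non}}
\newcommand{\cof}{\mathsf{cof}}
\newcommand{\minadd}{\mathsf{minadd}}
\newcommand{\supcof}{\mathsf{supcof}}
\newcommand{\Lc}{\mathsf{Lc}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LOC}{\mathbb{LOC}}
\newcommand{\leqT}{\preceq_{\mathrm{T}}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\rs}{\mathord{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
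\DeclareMathOperator{\tp}{top}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The strong measure zero ideal in Cicho\'n's maximum]{Fourteen values: the strong measure zero ideal in Cicho\'n's maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\SN$ be the ideal of strong measure zero sets. We show that its four cardinal characteristics can be added to Cicho\'n's maximum as four new values, in every order allowed by ZFC in which $\cov(\SN)<\non(\M)<\cov(\M)$. The forcing is a finite support iteration indexed by saturated partial orders. It also gives the two non-symmetric orders of Cicho\'n's maximum with $\non(\M)<\cov(\M)$, singular values on the whole right side without large cardinals, and $\cof(\SN)<\min\{\dd,\non(\N)\}$. In ZFC we prove $\minadd=\add(\N)$ and $\supcof=\cof(\N)$.
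\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the positions that the cardinal characteristics of the strong measure zero ideal can take among the entries of Cicho\'n's diagram. It continues the work of Brendle, Cardona and Mej\'ia~\cite{BCM} and of Cardona, Repick\'y and Shelah~\cite{CRS}.

For an ideal $\I$ on $2^\omega$ we write $\add(\I)$, $\cov(\I)$, $\non(\I)$ and $\cof(\I)$ for its additivity, covering number, uniformity and cofinality. The null and meager ideals are $\N$ and $\M$, the bounding and dominating numbers are $\bb$ and $\dd$, and $\cc=2^{\aleph_0}$. For $s\in2^{<\omega}$ let $[s]$ be the set of reals extending $s$. For $\sigma\in(2^{<\omega})^\omega$ let $\hgt_\sigma(i)=|\sigma(i)|$, and let $[\sigma]_\infty$ be the set of reals lying in $[\sigma(i)]$ for infinitely many $i$.

\begin{definition}
A set $X\subseteq2^\omega$ belongs to $\SN$ if for each $f\in\omega^\omega$ there is $\sigma$ with $f\leq^*\hgt_\sigma$ and $X\subseteq\bigcup_i[\sigma(i)]$. Equivalently, for each $f$ there is $\sigma$ with $\hgt_\sigma=f$ and $X\subseteq[\sigma]_\infty$.

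For increasing $f$, the \emph{Yorioka ideal} $\I_f$~\cite{Yor} consists of the subsets of the sets $[\sigma]_\infty$ such that $\forall k\,\forall^\infty i\colon f(i^k)\leq|\sigma(i)|$. Put $\minadd=\min_f\add(\I_f)$ and $\supcof=\sup_f\cof(\I_f)$.
\end{definition}

\emph{Cicho\'n's maximum} says that the ten independent entries of Cicho\'n's diagram, counting $\aleph_1$ and $\cc$, are distinct. Four orders of them satisfy $\non(\M)<\cov(\M)$. The two symmetric ones were forced from large cardinals in~\cite{GKS,KST} and without them in~\cite{GKMS}. The other two are listed as open in~\cite{CM22}. A model of Cicho\'n's maximum in which $\cov(\SN)$ and $\non(\SN)$ take two further values was found in~\cite{BCM}. There $\add(\SN)=\add(\N)$ and $\cof(\SN)=\cof(\N)$, and that paper asks about the consistency of
\begin{enumerate}[label=(Q\arabic*)]
\item $\add(\N)<\add(\SN)<\bb$,
\item $\add(\N)<\bb<\add(\SN)$.
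\end{enumerate}
The main theorems of~\cite{CRS} state constellations for both. For (Q1) the left side is separated in one order, while $\dd=\non(\SN)=\cc$. For (Q2) the cardinals $\add(\SN)$, $\cov(\N)$, $\cov(\SN)$ and $\non(\M)$ coincide.

Our main result separates all of these cardinals at once, and the orders on the two sides are independent of each other.

\begin{mainthm}\label{A}
Assume GCH. Assign uncountable regular cardinals to the thirteen characteristics below, subject to
\begin{gather*}
\add(\N)\leq\add(\SN)\leq\cov(\SN),\qquad \add(\N)\leq\cov(\N)\leq\cov(\SN),\\
\add(\N)\leq\bb\leq\non(\M),\qquad \cov(\M)\leq\dd\leq\cof(\N),\\
\cov(\M)\leq\non(\SN)\leq\non(\N)\leq\cof(\N)\leq\cc,\qquad \non(\SN)<\cof(\SN),
\end{gather*}
and
\begin{equation}\label{extra}
\cov(\SN)\leq\non(\M)\leq\cov(\M).
\end{equation}
Then some cofinality preserving poset forces these values.
\end{mainthm}

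Except for~\eqref{extra}, and with $\leq$ in place of $<$, these inequalities are theorems of ZFC. So Theorem~\ref{A} determines which strict orders satisfying~\eqref{extra} are consistent. There are $8$ for the left side and $14$ for the right side, hence $112$ in all. Counting $\aleph_1$, each can be realized with fourteen distinct values. We have not been able to remove~\eqref{extra}; see Section~\ref{sec:open}.

Theorem~\ref{A} follows from a ccc version, which needs no GCH and allows singular values. Put
\begin{gather*}
J_1=\{1,\dots,6\},\qquad J_2=\{2,4,6\},\qquad J_3=\{3,4,6\},\\
J_4=\{4,6\},\qquad J_5=\{5,6\},\qquad J_6=\{6\}.
\end{gather*}

\begin{mainthm}\label{B}
For $1\leq i\leq6$ let $\theta_i\leq\lambda_i$ be uncountable cardinals such that $\theta_i$ is regular, and either $\lambda_i$ is regular or $\cof([\lambda_i]^{<\theta_i})=\lambda_i$. Assume $\theta_i\leq\theta_j$ and $\lambda_j\leq\lambda_i$ whenever $j\in J_i$. Let $\lambda_0=\lambda_0^{\aleph_0}\geq\lambda_1$, and let $\nu\in[\theta_6,\lambda_6]$ be regular. Then there is a ccc poset forcing
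\[
\begin{array}{lll}
\add(\N)=\theta_1, & \add(\SN)=\theta_2, & \cov(\N)=\theta_3,\\
\cov(\SN)=\theta_4, & \bb=\theta_5, & \non(\M)=\theta_6,\\
\cov(\M)=\lambda_6, & \dd=\lambda_5, & \non(\SN)=\lambda_4,\\
\non(\N)=\lambda_3, & \cof(\N)=\lambda_1, & \cc=\lambda_0,
\end{array}
\]
and $\max\{\lambda_2,\dd_\nu\}\leq\cof(\SN)\leq\lambda_2^\kappa$. Here $\kappa=\lambda_6$ if $\lambda_5$ is regular and larger than $\lambda_2$, and $\kappa=\lambda_5$ otherwise. Both $\lambda_2^\kappa$ and the dominating number $\dd_\nu$ of $\nu^\nu$ are computed in the ground model.
\end{mainthm}

The constellations of \cite[Thms.~B, C, D]{CRS} are special cases. So are the following.

\begin{maincor}\label{C}
Each of the following is consistent relative to ZFC.
\begin{enumerate}[label=\rm(\alph*)]
\item Cicho\'n's maximum in any of the four orders with $\non(\M)<\cov(\M)$, even with $\cov(\M)$, $\dd$, $\non(\N)$, $\cof(\N)$ and $\cc$ all singular.
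\item $\cof(\SN)<\min\{\dd,\non(\N)\}$.
\end{enumerate}
\end{maincor}

According to~\cite{CM22}, five singular values on the right side had been obtained by Goldstern, Kellner, Mej\'ia and Shelah from large cardinals. It is asked in~\cite[Sec.~6]{CRS} which of $\bb$, $\dd$, $\non(\N)$, $\supcof$ and $\cof(\N)$ are provably below $\cof(\SN)$. By (b), only $\bb$ can be. Another question recorded there, which comes from~\cite{CM19}, has a positive answer.

\begin{mainthm}\label{D}
ZFC proves $\minadd=\add(\N)$ and $\supcof=\cof(\N)$.
\end{mainthm}

The proof of Theorem~\ref{D} also reveals a gap in the forcing arguments of~\cite{CRS} (Remark~\ref{gap}). We therefore use none of the consistency results of that paper.

Our iterands are definable posets evaluated in submodels, as in Hechler's theorem~\cite{Hec} and in Shelah's iterations with partial memory~\cite{She}. Three features are specific to the present construction. First, the submodels are indexed by saturated partial orders, one for each pair of characteristics, so that a condition can be copied in one direction while the other directions stay fixed. Second, $\add(\SN)$ is increased by bounded slaloms, as in~\cite{Paw85}, but their bounds and widths are Cohen generic, which keeps $\add(\N)$ small. Third, the ultrafilter limits~\cite{GMS} that keep $\bb$ small are not built into the iteration. They are constructed afterwards, for one sequence of conditions, in an auxiliary iteration. This lets us treat random and eventually different forcing together; see~\cite{Yam} for the difficulty of combining the earlier limit methods.

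\textit{The paper is organized as follows.} Section~\ref{sec:pre} reviews relational systems and describes the iterands. Theorem~\ref{D} is proved in Section~\ref{sec:yor}. The iteration is defined in Section~\ref{sec:it}, and its preservation properties are proved in Section~\ref{sec:small}. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{sec:app}, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:pre}

For a relational system $\R=\langle X,Y,\sqsubset\rangle$, let $\bb(\R)$ be the least size of a subset of $X$ with no $\sqsubset$-bound in $Y$, and let $\dd(\R)$ be the least size of a subset of $Y$ containing a bound for each point of $X$. We write $\R\leqT\R'$ if there are maps $\Psi_-\colon X\to X'$ and $\Psi_+\colon Y'\to Y$ such that $\Psi_-(x)\sqsubset'y'$ implies $x\sqsubset\Psi_+(y')$. In that case $\bb(\R')\leq\bb(\R)$ and $\dd(\R)\leq\dd(\R')$.

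A directed poset $A$ is identified with $\langle A,A,\leq\rangle$, and products are ordered coordinatewise. If $A$ is $\sigma$-directed, then in a ccc extension each function from an ordinal into $A$ is bounded pointwise by a ground model function. Hence ccc forcing preserves $\bb(A)$, $\dd(A)$ and $\dd(A^\kappa)$.

For a sequence $a$ of nonempty countable sets and $h\in\omega^\omega$, let $\mathcal S(a,h)=\prod_n[a(n)]^{\leq h(n)}$ and $\Lc(a,h)=\langle\prod a,\mathcal S(a,h),\in^*\rangle$, where $z\in^*\varphi$ means $\forall^\infty n\colon z(n)\in\varphi(n)$. If $h$ tends to infinity, then $\bb(\Lc(\omega,h))=\add(\N)$ and $\dd(\Lc(\omega,h))=\cof(\N)$. We use the six systems below, where $\neq^*$ means ``eventually different''. For the first and last rows see \cite[Secs.~2.3, 2.4]{BJ}.
\[
\begin{array}{c|l|l|l}
i&\R_i&\bb(\R_i)&\dd(\R_i)\\ \hline
1&\Lc(\omega,\mathrm{id}+1)&\add(\N)&\cof(\N)\\
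2&\langle\SN,\SN,\subseteq\rangle&\add(\SN)&\cof(\SN)\\
3&\langle\N,2^\omega,\not\ni\rangle&\cov(\N)&\non(\N)\\
4&\langle\SN,2^\omega,\not\ni\rangle&\cov(\SN)&\non(\SN)\\
5&\langle\omega^\omega,\omega^\omega,\leq^*\rangle&\bb&\dd\\
6&\langle\omega^\omega,\omega^\omega,\neq^*\rangle&\non(\M)&\cov(\M)
\end{array}
\]

Product measures are denoted by $\mu$. The \emph{width} of a sequence $\varphi$ of finite sets is $\sup_n|\varphi(n)|$. For non-decreasing unbounded $h$, let $\LOC(a,h)$ be the set of $\varphi\in\mathcal S(a,h)$ of finite width, ordered by pointwise reverse inclusion. It is $\sigma$-linked. The pointwise union of a generic filter lies in $\mathcal S(a,h)$ and $\in^*$-bounds all ground model members of $\prod a$.

\begin{definition}
The posets of \emph{types} $0,\dots,6$ are the following.
\begin{enumerate}[label=(\arabic*),start=0]
\item $\QQ_0=\omega^{<\omega}$ is Cohen forcing.
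\item $\QQ_1=\LOC(\omega,\mathrm{id}+1)$.
\item For $c\in\omega^\omega$ let $h_c(n)=n+\sum_{i\leq n}c(2i)$ and $\ell_c(n)=c(2n+1)$. Let $a_c(n)$ be the set of binary strings of length $\ell_c(n)$, and put $\QQ_2^c=\LOC(a_c,h_c)$.
\item For an infinite set $I$, $\QQ_3^I$ consists of the countable sets $q$ of finite partial functions from $I$ to $2$ such that $K_q=2^I\smallsetminus\bigcup_{u\in q}[u]$ has positive measure. It is ordered by reverse inclusion.
\item $\QQ_4=\LOC(b,b-1)$, where from now on $b(n)=2^{2^{n^2}}$.
\item $\QQ_5=\omega^{<\omega}\times\omega^\omega$ is Hechler forcing.
\item $\QQ_6$ is eventually different forcing. Conditions are pairs $(s,\varphi)$ with $s\in\omega^{<\omega}$ and $\varphi\colon\omega\to[\omega]^{<\omega}$ of finite width. We have $(s',\varphi')\leq(s,\varphi)$ if $s\subseteq s'$, $\varphi(n)\subseteq\varphi'(n)$ for all $n$, and $s'(n)\notin\varphi(n)$ for $|s|\leq n<|s'|$.
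\end{enumerate}
\end{definition}

If $G\subseteq\QQ_3^I$ is generic, then $\bigcap_{q\in G}K_q\neq\emptyset$ by compactness. Any point of this set, restricted to a fixed countably infinite set of coordinates, is a random real.

We code all conditions, and all reals, as countable subsets of the set $\mathrm{HF}(I)$ of hereditarily finite sets over $I$. Among subsets of a fixed countable set, the following properties are Borel: being a condition, the order, and the existence of a lower bound for finitely many conditions. So they are absolute. They are also unaffected by renaming the points of $I$. All seven posets are Knaster, and by absoluteness so are their versions computed in an inner model.

\begin{definition}
Let $0<\varepsilon<1$. An \emph{$\varepsilon$-piece} of a poset of type $2,\dots,6$ is a set of the corresponding form below.
\begin{enumerate}[label=(\arabic*),start=2]
\item All $\varphi$ of width at most $m$, for some $m$.
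\item All $q$ with $\mu(K_q\cap[u])\geq(1-\varepsilon)\mu([u])$, for some finite partial function $u$.
\item All $\varphi$ of width at most $m$ with $s(n)\notin\varphi(n)$ for $n<|s|$, for some $m$ and some $s\in\prod_{n<|s|}b(n)$ such that $\sum_{n\geq|s|}m/b(n)\leq\varepsilon$.
\item All conditions with a given stem.
\item All conditions with a given stem and width at most $m$, for some $m$.
\end{enumerate}
\end{definition}

Each condition lies in some $\varepsilon$-piece; for type 3 this is the Lebesgue density theorem. The next lemma is of the same kind as the $\sigma$-$\bar\rho$-linkedness of~\cite{CRS}. The count in (c) is that of Kamo and Osuga~\cite{KO14}.

\begin{lemma}\label{pieces}
Consider an indexed family of at most $k$ conditions from one $\varepsilon$-piece.
\begin{enumerate}[label=\rm(\alph*)]
\item For types $5$ and $6$, the family has a lower bound.
\item For types $3$ and $4$, some subfamily of proportion at least $1-\varepsilon$ has a lower bound.
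\item For type $4$, if $km<b(N)$, the family splits into at most $(m+1)^N$ subfamilies with lower bounds.
\item For type $2$, if $km\leq h_c(N)$, it splits into at most $\prod_{n<N}2^{|a_c(n)|}$ subfamilies with lower bounds.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) is clear. For (b) in type 3, integrate over $[u]$ the number of conditions $q$ with $y\in K_q$. In type 4, a random $y\in\prod b$ extending $s$ avoids a given $\varphi$ at every coordinate with probability at least $1-\varepsilon$, and finitely many conditions avoided by one $y$ have a lower bound. For (c), classify $\varphi$ by $\langle\min(b(n)\smallsetminus\varphi(n)):n<N\rangle$. For (d), classify it by $\varphi\rs N$.
\end{proof}

The following is the ultrafilter limit property from~\cite{GMS}, in the form used in~\cite{Yam}. For random forcing we obtain it by letting the limit use new coordinates.

\begin{lemma}\label{limits}
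Let $U$ be a non-principal ultrafilter on $\omega$ and let $\QQ$ have type $2$, $3$, $4$ or $6$. Consider the sequences $\bar q\in\QQ^\omega$ that lie in a single piece. In type $3$, assume $|I|\geq\cc$, fix a countable $I_0\subseteq I$, and consider only sequences whose coordinates all lie in $I_0$. There is a map $\bar q\mapsto\lim\bar q\in\QQ$ such that, whenever $k<\omega$ and $r\leq\lim\bar q^{\,i}$ for all $i<k$,
\[
\{l<\omega: r,q^0_l,\dots,q^{k-1}_l\text{ have a lower bound}\}\in U.
\]
\end{lemma}

\begin{proof}
For slaloms put $(\lim\bar\varphi)(n)=\{v:\{l:v\in\varphi_l(n)\}\in U\}$, and in type 6 keep the stem.

In types 2 and 4, choose $N$ such that $h(N)$ exceeds the width of $r$ plus the sum of the $k$ bounds on the widths. The sets $a(n)$ are finite, so for $U$-many $l$ each $q_l^i$ agrees with its limit below $N$. For such $l$ the pointwise union is a lower bound.

In type 6 let $r=(s',\psi)$. For $U$-many $l$, the part of $s'$ beyond the stem of $q^i_l$ avoids the slalom of $q^i_l$, for every $i$. Then $s'$ and the union of the slaloms form a lower bound.

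In type 3 let $\mathfrak A$ be the measure algebra of $2^{I_0}$. Let $\mathfrak A'$ be $\mathfrak A^\omega$ modulo the sequences whose measures have $U$-limit zero. This is a probability algebra of size at most $\cc$, with $\mathfrak A$ as a closed subalgebra. The relative form of Maharam's theorem \cite[333F]{Fre} says that, if $\mathfrak A$ is a closed subalgebra of a probability algebra $\mathfrak A'$ of Maharam type at most an infinite cardinal $\chi$, then the identity on $\mathfrak A$ extends to a measure preserving embedding of $\mathfrak A'$ into the measure product of $\mathfrak A$ with the measure algebra of $2^\chi$. So there is such an embedding $\rho$ of $\mathfrak A'$ into the measure algebra of $2^I$. The class of $\langle K_{q_l}:l<\omega\rangle$ is nonzero. Let $\lim\bar q$ be a condition whose closed set lies below the $\rho$-image of this class.

Given $r$, put $Y_l=\bigcap_{i<k}K_{q^i_l}$ and let $Y\in\mathfrak A'$ be the class of $\langle Y_l:l<\omega\rangle$. Let $r_0$ be the least element of $\mathfrak A$ above $K_r$. Then $K_r\leq\rho(r_0\wedge Y)$, so $r_0\wedge Y_l\neq0$ for $U$-many $l$. As $Y_l\in\mathfrak A$, the minimality of $r_0$ gives $\mu(K_r\cap Y_l)>0$ for these $l$.
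\end{proof}

\section{Additivity and cofinality of the Yorioka ideals}\label{sec:yor}

Let $H(n)=(n+1)(2^{n^2}+2)$. The point of the next lemma is that $H$ does not depend on $a$. Its last step is the category argument from Bartoszy\'nski's characterization of $\add(\N)$.

\begin{lemma}\label{yor}
Let $a\in\omega^\omega$ be positive, and let $f$ be strictly increasing with $f(n)\geq n+a(n)+2$. There are Borel sets $A_z\in\I_f$, for $z\in\prod a$, with the following property. For each $\sigma$ with $\hgt_\sigma\geq f$ there is $\varphi\in\mathcal S(a,H)$ such that $A_z\subseteq\bigcup_i[\sigma(i)]$ implies $z\in^*\varphi$. In particular, $\Lc(a,H)\leqT\I_f$.
\end{lemma}

\begin{proof}
Write $m_n=2^{n^2}$. For $s\in2^n$ and $v<a(n)$, let $w(s,v)$ be the string of length $f(m_n)$ that extends $s$ and has exactly one further $1$, at position $n+v$. Put
\[
G_{n,v}=\bigcup_{s\in2^n}[w(s,v)],\qquad A_z=\bigcap_{k}\bigcup_{n\geq k}G_{n,z(n)}.
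\]
List the strings $w(s,z(n))$ in order of $n$. A string of level $n$ gets an index $i<2^{n+1}$, and for fixed $k$ we have $i^k\leq m_n$ once $n$ is large. Hence $A_z\in\I_f$.

Given $\sigma$, the set $O=\bigcup_i[\sigma(i)]$ has measure at most $1/2$. Let $K$ be the closed support of $\mu$ restricted to $2^\omega\smallsetminus O$. For each string $u$ with $K\cap[u]\neq\emptyset$ put
\[
\psi_u(n)=\{v<a(n):K\cap[u]\cap G_{n,v}=\emptyset\}.
\]
We claim that $|\psi_u(n)|\leq m_n+2$ for large $n$.

Since $\mu(K\cap[u])>0$, for large $n$ more than $n$ strings $s\in2^n$ extend $u$ and satisfy $[s]\cap K\neq\emptyset$. None of them extends any $\sigma(i)$. So one of them, say $s$, is incompatible with $\sigma(i)$ for all $i<n$. Let $v\in\psi_u(n)$. Then $[w(s,v)]$ misses $K$, so almost all of it lies in $O$. Its measure is
\[
2^{-f(m_n)}>\sum_{i\geq m_n+2}2^{-f(i)},
\]
so it meets $[\sigma(i)]$ for some $i$ with $n\leq i<m_n+2$. As $|\sigma(i)|\geq n+a(n)$, the string $\sigma(i)$ determines $v$. This proves the claim.

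Enumerate these strings $u$ as $u_0,u_1,\dots$, and let $\varphi(n)$ be the union of those $\psi_{u_k}(n)$, $k\leq n$, that have size at most $m_n+2$. Suppose $A_z\subseteq O$. Then $A_z\cap K=\emptyset$, so by the Baire category theorem some nonempty $K\cap[u]$ misses $G_{n,z(n)}$ for almost all $n$. Thus $z\in^*\varphi$. Finally, each member of $\I_f$ is covered by some such $O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
It is known that $\add(\N)\leq\add(\I_f)\leq\bb$ and $\dd\leq\cof(\I_f)\leq\cof(\N)$ for every $f$; see~\cite{KO08} and \cite[Sec.~3]{CM19}. A subset of $\omega^\omega$ of size less than $\minadd$ is therefore contained, up to finite changes, in some $\prod a$. By Lemma~\ref{yor} it is bounded in $\Lc(\omega,H)$. So $\minadd\leq\add(\N)$. Dually, letting $a$ range over a dominating family of size $\dd$ gives $\cof(\N)\leq\dd\cdot\sup_a\dd(\Lc(a,H))\leq\supcof$.
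\end{proof}

\begin{remark}\label{gap}
In~\cite{CRS}, $\add(\SN)$ is increased by a poset $\QQ_f$ from~\cite{CMR}. It adds a $\sigma$ of height $f$ such that $\bigcup_i[\sigma(i)]$ contains $[\tau]_\infty$ for every ground model $\tau$ with $|\tau(i)|\geq f((i+1)^2)$ for almost all $i$. For $f$ and $a$ as in Lemma~\ref{yor}, it therefore adds a member of $\mathcal S(a,H)$ that bounds the ground model part of $\prod a$. So an iteration that forces $\bb\geq\theta$, and adds $\QQ_f$-generics for all $f$ over all sets of fewer than $\theta$ reals, forces $\add(\N)\geq\theta$.

This does not contradict \cite[Thm.~A]{CRS}, because the relational system for which $\QQ_f$ is good depends on $f$. It does apply to the iteration proposed for \cite[Thm.~D]{CRS}, which uses all $f$. The iterations proposed for \cite[Thms.~B, C]{CRS} use a single $f$, and the argument given there yields covers only for that $f$. The constellations themselves are consistent by Theorem~\ref{B}.
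\end{remark}

\section{Iterations along saturated partial orders}\label{sec:it}

An \emph{embedding} of posets is an injection $e$ such that $a<a'$ iff $e(a)<e(a')$. A poset $L$ is \emph{saturated} if, whenever $S$ is a (possibly empty) subposet of a countable poset $S'$, each embedding of $S$ into $L$ extends to $S'$. We write $L_{<x}$ and $L_{\leq x}$ for initial segments.

\begin{lemma}\label{sat}
\
\begin{enumerate}[label=\rm(\alph*)]
\item If $L$ is saturated, then each countable subset has a strict upper bound, and each $L_{<x}$ is saturated.
\item A $\sigma$-directed poset $A$ with no largest element is cofinal in a saturated poset of size at most $|A|^{\aleph_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), adjoin a top point to the countable posets involved. For (b), suppose that $A$ is cofinal in $M$, and let $S'$ be a countable poset with $S'\cap M=S$. Pick $a\in A$ strictly above $S$, put all of $S'$ below $a$, and take the transitive closure. This amalgamates $M$ and $S'\cup\{a\}$ over $S\cup\{a\}$ without changing either order, and $A$ stays cofinal. Do this successively for all extension problems over $M$, and repeat for $\omega_1$ rounds.
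\end{proof}

The next lemma will make room for ultrafilter limits. It rests on the argument of Kuratowski's free set theorem~\cite{Kur}.

\begin{lemma}\label{free}
Let $S$ be a countable poset, $F\subseteq S$ finite and $\kappa$ an infinite cardinal. There are a saturated poset $M$ and a set $\E$ of embeddings of $S$ into $M$ such that:
\begin{enumerate}[label=\rm(\alph*)]
\item If $e,e'\in\E$ and $e(a)=e'(a')$, then $a=a'$ and $e\rs S_{\leq a}=e'\rs S_{\leq a}$.
\item Suppose that $Z(x,u)\in[M]^{\leq\kappa}$ is given for each $x\in F$ and $u\colon S_{<x}\to M$. Then some $e\in\E$ satisfies $Z(x,e\rs S_{<x})\subseteq M_{<e(x)}$ for all $x\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $F\neq\emptyset$. Fix distinct regular cardinals $\kappa_x>\kappa$ for $x\in F$. Let $\Omega$ be the set of pairs $(a,\beta)$, where $a\in S$ and $\beta$ is a restriction of a member of $\prod_{x\in F}\kappa_x$. Let $A$ be the set of all functions $u\colon S_{\leq a}\to[\Omega]^{\leq\kappa}$ with $a\in S$, and write $\tp(u)=u(a)$. Put $u<u'$ iff $\tp(u)\subsetneq\tp(u')$. Any $\kappa$ elements of $A$ have a strict upper bound. Let $M$ be saturated with $A$ cofinal in it.

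Let $\E$ consist of the maps $e_g\colon a\mapsto g\rs S_{\leq a}$, where $g$ is an embedding of $S$ into $\langle[\Omega]^{\leq\kappa},\subseteq\rangle$. These maps are embeddings, and (a) is immediate.

We prove (b). For $x\in F$ and $v\colon S_{<x}\to[\Omega]^{\leq\kappa}$, choose $Z'(x,v)\in[\Omega]^{\leq\kappa}$ such that every $u\in A$ with $\tp(u)\supseteq Z'(x,v)$ lies strictly above $Z(x,\langle v\rs S_{\leq a}:a<x\rangle)$. For $\alpha\in\prod_{x\in F}\kappa_x$ define
\begin{align*}
m_\alpha(a)&=(a,\alpha\rs\{x\in F:a\not<x\}),\\
g_\alpha(a)&=\{m_\alpha(a'):a'\leq a\}\cup\bigcup\{Z'(x,g_\alpha\rs S_{<x}):x\in F,\ x\leq a\}.
\end{align*}
This is a recursion on $|F\cap S_{\leq a}|$, and $g_\alpha$ is monotone. By the same induction, $g_\alpha\rs S_{<x}$ does not depend on $\alpha(x)$. Hence neither does
\[
B_x(\alpha)=\{\beta(x):(a,\beta)\in Z'(x,g_\alpha\rs S_{<x}),\ x\in\dom\beta\},
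\]
a set of size at most $\kappa$. Choose the values $\alpha(x)$ in decreasing order of $\kappa_x$. At each step the coordinates not yet chosen, other than $x$, have fewer than $\kappa_x$ possible values. So we can arrange $\alpha(x)\notin B_x(\alpha)$ for all $x\in F$.

Suppose $a\not\leq a'$. If $x\in F$ and $x\leq a'$, then $a\not<x$, so $m_\alpha(a)\notin Z'(x,g_\alpha\rs S_{<x})$. Therefore $m_\alpha(a)\in g_\alpha(a)\smallsetminus g_\alpha(a')$. So $g_\alpha$ is an embedding, and $e_{g_\alpha}$ is as required.
\end{proof}

\begin{definition}
A \emph{frame} $L$ is a disjoint union of saturated posets $L_0,\dots,L_6$. Its points are called \emph{atoms}. An embedding of $S\subseteq L$ into a frame $L'$ is a map that embeds each $S\cap L_j$ into $L'_j$.

The \emph{coordinates of rank $\xi$} are the tuples
\begin{itemize}
\item $(\xi,0,x)$ with $x\in L\cup\{\emptyset\}$,
\item $(\xi,i,\bar x)$ with $i\in\{1,3,4,5,6\}$ and $\bar x\in\prod_{j\in J_i}L_j$,
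\item $(\xi,2,\bar x,\zeta)$ with $\bar x\in\prod_{j\in J_2}L_j$ and $\zeta<\xi$.
\end{itemize}
The second entry is the \emph{type}. If $t$ has type $i\geq1$, let $L^t$ be the frame obtained from $L$ by replacing $L_j$ with $(L_j)_{<x_j}$ for each $j\in J_i$.
\end{definition}

We treat atoms as urelements. The \emph{support} of an object is the set of atoms occurring in it hereditarily. An embedding $e$ acts by substitution on all objects with support in $\dom e$. A \emph{nice $\PP$-name} is a countable subset $\dot y$ of $\mathrm{HF}(L_0)\times\PP$, evaluated as $\{a:\exists p\in G\ (a,p)\in\dot y\}$. If $\PP$ is ccc, every countable subset of $\mathrm{HF}(L_0)$ in the extension has such a name.

\begin{definition}
We define $\PP_\xi(L)$ by recursion on $\xi$, for all frames at once and together with the proof of Lemma~\ref{inv}. A condition is a finite function $p$ on coordinates of rank less than $\xi$. Let $t\in\dom p$ have rank $\eta$ and type $i$.
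\begin{itemize}
\item If $i=0$, then $p(t)\in\omega^{<\omega}$.
\item If $i\geq1$, then $p(t)$ is a nice $\PP_\eta(L^t)$-name that is forced to be a member of $\QQ_i$. In type 3 we use $I=L_0$. For $t=(\eta,2,\bar x,\zeta)$ we use $\QQ_2^{c_\zeta}$, where $c_\zeta$ is the Cohen real added at $(\zeta,0,\emptyset)$.
\end{itemize}
Let $p\rs\eta$ be the part of $p$ of rank less than $\eta$. Put $q\leq p$ if $\dom p\subseteq\dom q$ and $q\rs\eta\Vdash_{\PP_\eta(L)}q(t)\leq p(t)$ for all $\eta$ and all $t\in\dom p$ of rank $\eta$.
\end{definition}

Conditions and nice names have countable support. By a \emph{Borel statement} we mean one built from formulas ``$p\in\dot G$'' by negations and countable conjunctions. Every Borel property of nice names is expressed by such a statement.

\begin{lemma}\label{inv}
Let $e$ embed a countable subset $S$ of a frame $L$ into a frame $L'$. For objects with support in $S$:
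\begin{enumerate}[label=\rm(\alph*)]
\item $p\in\PP_\xi(L)$ iff $ep\in\PP_\xi(L')$, and $q\leq p$ iff $eq\leq ep$.
\item $p\Vdash_{\PP_\xi(L)}\psi$ iff $ep\Vdash_{\PP_\xi(L')}e\psi$, for every Borel statement $\psi$.
\end{enumerate}
Moreover, $\PP_\xi(L)$ is ccc, and $\PP_\xi(K)$ is a complete subposet of it for every frame $K\subseteq L$.
\end{lemma}

\begin{proof}
We use induction on $\xi$. If the atoms of $t$ lie in $S$, then $e$ maps $S\cap L^t$ onto $e[S]\cap(L')^{et}$. So (a) follows from (a) and (b) at smaller ranks, applied to $L^t$ and $(L')^{et}$ for membership and to $L$ and $L'$ for the order.

We prove (b) by induction on $\psi$, for all $e$ at once. Recall that $p\Vdash q\in\dot G$ iff every extension of $p$ is compatible with $q$, that $p\Vdash\neg\psi$ iff no extension of $p$ forces $\psi$, and that forcing commutes with conjunctions. By saturation, $e$ and $e^{-1}$ can each be extended to the support of any further condition. Hence all quantifiers over conditions in these clauses transfer, by (a).

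By the induction hypothesis, $\PP_{\eta+1}(L)$ embeds densely into the two-step iteration of $\PP_\eta(L)$ with a finite support product. This product has one factor for each coordinate $t$ of rank $\eta$: Cohen forcing in type 0, and otherwise the poset of the type of $t$ computed in the $\PP_\eta(L^t)$-extension. The factors are Knaster, so the product is ccc. Direct limits are taken at limit ranks, so $\PP_\xi(L)$ is ccc. Finally, (a) and (b) for inclusion maps show that the order, incompatibility and the (countable) maximal antichains of $\PP_\xi(K)$ are preserved in $\PP_\xi(L)$.
\end{proof}

For a generic $G$ write $V_\xi=V[G\cap\PP_\xi(L)]$. For $t$ of rank $\xi$, let $G(t)$ be the filter induced on the factor at $t$; it is generic over $V_\xi$. A condition $p$ lies in $G$ iff the value of $p(t)$ lies in $G(t)$ for all $t\in\dom p$. We write $c_{\xi,x}$ for the Cohen real added at $(\xi,0,x)$.

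Call $p$ \emph{$\varepsilon$-normal} if the following hold.
\begin{itemize}
\item For each $t\in\dom p$ of type at least 2, the trivial condition forces $p(t)$ into one specified $\varepsilon_t$-piece, and $\sum_t\varepsilon_t\leq\varepsilon$.
\item If $(\xi,2,\bar x,\zeta)\in\dom p$, then $p(\zeta,0,\emptyset)$ is defined and has even length $2N_\zeta$.
\end{itemize}

\begin{lemma}\label{normal}
Let $0<\varepsilon<1$, let $t_*=(\eta,0,x)\in\dom p$ with $x\in L$, and let $\dot f$ be a $\PP_\eta(L)$-name for a member of $\omega^\omega$. There is an $\varepsilon$-normal $p'\leq p$ that decides $\dot f(|p'(t_*)|)$.
\end{lemma}

\begin{proof}
We first arrange everything except the second clause, by induction on the largest rank $\xi$ in $\dom p$. Extend $p\rs\xi$ to some $r\in\PP_\xi(L)$ that decides pieces for the values of rank $\xi$, with the $\varepsilon_t$ summing to at most $\varepsilon/2$. If $\xi=\eta$, let $r$ also decide $\dot f(|p(t_*)|)$. Replace each such value $p(t)$ by a nice $\PP_\xi(L^t)$-name for ``$p(t)$ if it lies in the chosen piece, and a fixed member of the piece otherwise''. Then apply the induction hypothesis to $r$ and $\varepsilon/2$, omitting the requirement on $\dot f$ if $\eta\geq\xi$. At the end, extend the values at the coordinates $(\zeta,0,\emptyset)$ to get the second clause.
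\end{proof}

\section{Forcing the left side small}\label{sec:small}

Fix a dense set $\{\varrho_v:v<\omega\}\subseteq2^\omega$. For each $n$ let $\{C_{n,v}:v<\omega\}$ list the clopen sets of measure at most $2^{-n}$. For $c,f\in\omega^\omega$ put
\[
O(c,f)=\bigcup_n[\varrho_{c(n)}\rs f(n)],\qquad N(c)=\bigcap_k\bigcup_{n\geq k}C_{n,c(n)}\in\N.
\]

Throughout this section fix $\PP=\PP_\nu(L)$, a direction $j\in\{1,\dots,6\}$, atoms $x,x_0\in L_j$ with $x\not\leq x_0$, and $\eta<\nu$. Let $t_*=(\eta,0,x)$ and $c=c_{\eta,x}$. Call an object \emph{low} if all atoms of $L_j$ in its support are $\leq x_0$.

\begin{theorem}\label{unb}
Let $\dot y$ be a low nice name for an object $y$ of the kind indicated below. Then $\PP$ forces the following.
\begin{enumerate}[label=\rm(\arabic*)]
\item If $j=1$ and $y\in\mathcal S(\omega,\mathrm{id}+1)$, then $c\notin^*y$.
\item If $j=2$ and $y\subseteq2^\omega$ is closed, then for all $f\in V_\eta$ the set $O(c,f)$ meets every set $y\cap[w]$ of positive measure.
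\item If $j=3$ and $y\in2^\omega$, then $y\in N(c)$.
\item If $j=4$ and $y\in2^\omega$, then $y\in O(c,f)$ for all $f\in V_\eta$.
\item If $j=5$ and $y\in\omega^\omega$, then $c\not\leq^*y$.
\item If $j=6$ and $y\in\omega^\omega$, then $c(n)=y(n)$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

The proof amalgamates copies of a condition that forces the opposite. Let $p$ be $\varepsilon$-normal with $t_*\in\dom p$, and let $S$ be the union of the supports of $p$ and $\dot y$. The low atoms form a downward closed subset $S^-$ of $S$. So $S^-$ together with $\omega$ mutually incomparable copies of $S\smallsetminus S^-$ forms a poset. By saturation there are embeddings $\pi_l\colon S\to L$, for $l<\omega$, that fix $S^-$ pointwise and map $S\smallsetminus S^-$ onto pairwise disjoint sets.

Let $p[v]$ be $p$ with the number $v$ appended to $p(t_*)$. Given numbers $v_l$, the \emph{copies} of $p$ are the conditions $p_l=\pi_l(p[v_l])$. Since $\pi_l\dot y=\dot y$, Lemma~\ref{inv} gives:
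\begin{equation}\label{transfer}
\text{if $p[v_l]$ forces a Borel property of $\dot y$, then so does $p_l$.}
\end{equation}
Each $t\in\dom p$, say of type $i$, is of one of three kinds.
\begin{itemize}
\item It is \emph{scattered} if it is not low. Then $\pi_lt$ belongs to the domain of $p_l$ and of no other copy.
\item It is \emph{fixed} if it is low and either $i=0$ or $j\in J_i$. Then $p(t)$ is low too, so $p_l(t)=p(t)$ for all $l$.
\item It is \emph{free} if $i\geq1$ and $j\notin J_i$. Then $t$ is low, and all the $p_l(t)$ are forced into one $\varepsilon_t$-piece.
\end{itemize}
The free coordinates have the following types.
\[
\begin{array}{c|c|c|c|c|c|c}
j&1&2&3&4&5&6\\ \hline
\text{types}&2,3,4,5,6&3,4,5,6&2,4,5,6&5,6&2,3,4,6&\text{none}
\end{array}
\]
Call a finite set $D\subseteq\omega$ \emph{linked} if $\{p_l:l\in D\}$ has a lower bound.

\begin{lemma}\label{finite}
There are $\delta>0$ and $C<\omega$, depending only on $p$, such that the following hold for all $k$ and all choices of the $v_l$.
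\begin{enumerate}[label=\rm(\arabic*)]
\item If $j=1$, some linked $D\subseteq k$ has size at least $\delta k$.
\item If $j=2$, some linked $D\subseteq k$ has size at least $(1-\varepsilon)k$.
\item If $j=3$ and $Ck<b(N)$, then $k$ is a union of $C^{N+1}$ linked sets.
\item If $j=4$, then $k$ is linked.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ bound the widths in the pieces of $p$. For each $\zeta$ occurring in a type 2 coordinate of $p$, append $km$ to the common value of the copies at $(\zeta,0,\emptyset)$. This only strengthens the copies. It forces $h_{c_\zeta}(N_\zeta)\geq km$, while $\ell_{c_\zeta}\rs N_\zeta$ was already decided by $p$. So at a free coordinate $t$ of type 2, Lemma~\ref{pieces}(d) gives a number $C_t$ of subfamilies that depends only on $p$.

We go upwards through the finitely many ranks in $\dom p$. Suppose that $r\in\PP_\xi(L)$ is a lower bound of $\{p_l\rs\xi:l\in D\}$. Take the free coordinates $t$ of rank $\xi$ one at a time. For each, extend $r$ to decide a subfamily, or a partition, of $\langle p_l(t):l\in D\rangle$ as in Lemma~\ref{pieces}. Replace $D$ by the subfamily or by a largest class. In case (3), continue with each class separately.

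Once $r$ forces that $\{p_l(t):l\in D\}$ has a lower bound for every free $t$ of rank $\xi$, we get a lower bound of $\{p_l\rs(\xi+1):l\in D\}$. At a free $t$, take a nice $\PP_\xi(L^t)$-name that is a lower bound whenever one exists; this works by absoluteness. At every other coordinate of rank $\xi$ there is only one value to keep.

It remains to multiply the losses. Types 5 and 6 cost nothing. In (1) and (2), types 3 and 4 cost a factor $1-\varepsilon_t$, and $\prod_t(1-\varepsilon_t)\geq1-\varepsilon$. In (1), type 2 costs a factor $1/C_t$. In (3), the number of classes is multiplied by $C_t$ at type 2, and by $(m+1)^N$ at type 4, provided $C\geq m$. The table now gives all four statements.
\end{proof}

\begin{lemma}\label{frechet}
Let $j=5$, and let $S'$ be the union of the supports of $\dot y$ and of all the $p_l$. There are a frame $L^*$, an embedding $e\colon S'\to L^*$ and a condition in $\PP_\nu(L^*)$ forcing that $ep_l\in\dot G$ for infinitely many $l$.
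\end{lemma}

\begin{proof}
\emph{The frame.} For $i=1,\dots,6$ in turn, apply Lemma~\ref{free} to $S'\cap L_i$. Use the set of atoms of $L_i$ occurring in free coordinates as $F$, and use the cardinal $\kappa_i=\aleph_0+\prod_{1\leq i'<i}|\E_{i'}|$. This gives $L_i^*$ and $\E_i$. Let $L_0^*$ be saturated of size $\chi=\chi^{\aleph_0}\geq|\nu|+\sum_{i\geq1}|L^*_i|$, and fix an embedding $e_0$ of $S'\cap L_0$ into it. Let $\E$ be the set of maps $e_0\cup e_1\cup\dots\cup e_6$ with $e_i\in\E_i$. Since $|\PP_\nu(L^*)|\leq\chi$, all the extensions $V_\xi^*$ by $\PP_\xi(L^*)$ satisfy $\cc\leq\chi$.

For free $t$ put $S^t=S'\cap L^t$. We claim:
\begin{itemize}
\item[$(*)$] If a countable set $Z(t,e\rs S^t)\subseteq L^*$ is given for each free $t$ and each $e\in\E$, then some $e\in\E$ satisfies $Z(t,e\rs S^t)\subseteq(L^*)^{et}$ for all free $t$.
\end{itemize}
Choose $e_6,e_5,\dots,e_1$ in this order. Suppose that $e_{i+1},\dots,e_6$ have been chosen. Let $Z_i(a,u)$ be the union of the sets $Z(t,e\rs S^t)\cap L_i^*$, where $t$ is a free coordinate containing the atom $a\in L_i$, and $e\in\E$ extends $u,e_{i+1},\dots,e_6$. Here $\dom u=(S'\cap L_i)_{<a}=S^t\cap L_i$. So at most $\kappa_i$ restrictions $e\rs S^t$ occur, and $|Z_i(a,u)|\leq\kappa_i$. Take $e_i$ from Lemma~\ref{free}(b). This proves $(*)$.

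\emph{The ultrafilter.} For $t\in\dom p$ and $e\in\E$ put $t_l=\pi_lt$ and $q_l^{t,e}=e(p_l(t_l))$, and consider the name
\[
X(t,e)=\{l:q_l^{t,e}\in G(et_l)\}.
\]
We define names for an increasing sequence of non-principal ultrafilters $U_\xi\in V_\xi^*$, where $\xi$ runs through the ranks in $\dom p$ and finally $\nu$. The first one is arbitrary.

Given $U_\xi$, fix in $V_\xi^*$ one limit map from Lemma~\ref{limits} for each of the posets involved, computed in all of $V_\xi^*$, with $I_0=\operatorname{ran}e_0$. For free $t$ of rank $\xi$, choose a nice $\PP_\xi(L^*)$-name $q^{t,e}$ for the limit of $\langle q_l^{t,e}:l<\omega\rangle$. The names $p_l(t)$ have support in $S^t$, so $q^{t,e}$ can be chosen to depend only on $t$ and $e\rs S^t$. Call $(t,e)$ \emph{good} if the support of $q^{t,e}$ lies in $(L^*)^{et}$. In that case, by Lemma~\ref{inv}, $q^{t,e}$ is a legitimate value at the coordinate $et$.

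In $V^*_{\xi+1}$ consider the family consisting of
\begin{enumerate}[label=(\roman*)]
\item the members of $U_\xi$;
\item the sets $X(t,e)$ with $t$ free of rank $\xi$, $(t,e)$ good, and $q^{t,e}\in G(et)$;
\item the sets $X(t,e)$ with $t$ scattered of rank $\xi$ and $e\in\E$.
\end{enumerate}
We show that it has the finite intersection property, and we let the next ultrafilter extend it.

Work in $V_\xi^*$. Let $Y\in U_\xi$, let finitely many pairs $(t,e)$ be given, and let $r$ be a condition in the product of rank $\xi$ forcing that each of them is as in (ii) or (iii). We may assume $r(et)\leq q^{t,e}$ for the pairs in (ii). By Lemma~\ref{limits} and absoluteness, for $U_\xi$-many $l$ the following holds at each of these coordinates $t'$: the condition $r(t')$ and all the given $q_l^{t,e}$ with $et=t'$ have a lower bound. For a pair in (iii), the coordinates $et_l$ are distinct for distinct $l$, so almost all of them lie outside $\dom r$. Fix $l\in Y$ with all these properties.

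Suppose that two pairs $(t,e)$ and $(t',e')$ in (iii) satisfy $et_l=e't'_l$. Then $t=t'$ by Lemma~\ref{free}(a). A scattered coordinate contains an atom of $L_5$, so it has type 0, 1 or 5. In type 0 the two values are the same finite sequence. In type 5 they have the same stem. In type 1 we have $J_1=\{1,\dots,6\}$, so Lemma~\ref{free}(a) shows that $e$ and $e'$ agree on $S'\cap L^{t_l}$, and again the values are equal. Hence some extension of $r$ forces $l$ into all the given sets $X(t,e)$, as required.

\emph{The condition.} By $(*)$ there is $e\in\E$ such that $(t,e)$ is good for every free $t$. Define $q(et)=q^{t,e}$ for free $t$ and $q(et)=e(p(t))$ for fixed $t$. Then $q$ forces $X(t,e)\in U_\nu$ for all $t\in\dom p$. The intersection of these finitely many sets is $\{l:ep_l\in\dot G\}$, so this set is forced to be infinite.
\end{proof}

Parts (2) and (4) of the next proof adapt the arguments of~\cite{BCM} and~\cite{Paw90}, respectively.

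\begin{proof}[Proof of Theorem~\ref{unb}]
Suppose that $p$ forces the failure of the relevant statement. We may assume $t_*\in\dom p$.

\emph{Parts} (2) \emph{and} (4). Let $\dot f$ be a $\PP_\eta(L)$-name for a counterexample. In (2) we may assume that, for some $w$ and $\varepsilon$, $p$ forces that $\dot y\cap[w]$ has measure greater than $\varepsilon$ and misses $O(c,\dot f)$. By Lemma~\ref{normal}, assume that $p$ is $\varepsilon$-normal and forces $\dot f(|p(t_*)|)=\ell$. List the strings of length $\ell$ as $u_l$, $l<k=2^\ell$, and choose $v_l$ with $u_l\subseteq\varrho_{v_l}$.

In (4), $p_l$ forces $\dot y\notin[u_l]$ by~\eqref{transfer}. This is impossible because $k$ is linked. In (2), $p_l$ forces that $\dot y\cap[w]$ has measure greater than $\varepsilon$ and misses $[u_l]$. This is impossible for a linked set of size at least $(1-\varepsilon)k$.

In the other four parts, $p$ may be assumed to force the failure at every position from some $n_0$ on. We may also assume that $p$ is normal and that $n=|p(t_*)|\geq n_0$. We use~\eqref{transfer} without further mention.

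\emph{Part} (1). Take $v_l=l$, so that $p_l\Vdash l\in\dot y(n)$. Then every linked set has size at most $n+1$. This contradicts Lemma~\ref{finite}(1) for large $k$.

\emph{Part} (3). Let $K=C^{N+1}$, $\ell=n+K$ and $k=2^{\ell K}$. Since $b(N)=2^{2^{N^2}}$, we can take $N$ so large that $Ck<b(N)$. Identify the numbers $l<k$ with the $K$-tuples of strings of length $\ell$. Choose $v_l$ so that $C_{n,v_l}$ is the union of the $K$ corresponding cylinders. Then $p_l\Vdash\dot y\notin C_{n,v_l}$. Write $k$ as a union of linked sets $D_i$, $i<K$. For each $i$ the sets $C_{n,v_l}$ with $l\in D_i$ cannot cover $2^\omega$, so they all miss some $[u_i]$ with $|u_i|=\ell$. But the tuple $\langle u_i:i<K\rangle$ belongs to some $D_i$, a contradiction.

\emph{Part} (5). Take $v_l=l$, so that $p_l\Vdash\dot y(n)\geq l$. With $e$ from Lemma~\ref{frechet}, Lemma~\ref{inv} gives $ep_l\Vdash(e\dot y)(n)\geq l$. Also $e\dot y$ names a member of $\omega^\omega$. So no generic filter contains infinitely many $ep_l$, contradicting Lemma~\ref{frechet}.

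\emph{Part} (6). Let $\langle v_l:l<\omega\rangle$ take each value infinitely often. Then $p_l\Vdash\dot y(n)\neq v_l$. Let $q\leq p_0$ force $\dot y(n)=v$. Choose $l$ with $v_l=v$ such that $\pi_lt\notin\dom q$ for all scattered $t$. There are no free coordinates, so $q$ and $p_l$ are compatible, a contradiction.
\end{proof}

\section{Applications to Cicho\'n's diagram}\label{sec:app}

\begin{proof}[Proof of Theorem~\ref{B}]
For $1\leq i\leq6$, let $A_i$ be the product $\theta_i\times\lambda_i$ if $\lambda_i$ is regular, and otherwise a cofinal subset of $[\lambda_i]^{<\theta_i}$ of size $\lambda_i$. By Lemma~\ref{sat}, $A_i$ is cofinal in a saturated poset $L_i$ of size at most $\lambda_0$. Then $\bb(L_i)=\theta_i$ and $\dd(L_i)=\lambda_i$. Let $L_0$ be saturated of size $\lambda_0$, and force with $\PP_\nu(L)$. This poset is ccc, has size $\lambda_0$ and adds $\lambda_0$ Cohen reals, so it forces $\cc=\lambda_0$. From now on we work in the extension.

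Put $T_i=\nu\times\prod_{j\in J_i}L_j$. By the hypotheses, $\bb(T_i)=\theta_i$ and $\dd(T_i)=\lambda_i$. For $\tau=(\xi,\bar x)\in T_i$ let $V^\tau=V[G\cap\PP_\xi(L^t)]$, where $t$ is a coordinate of type $i$ with rank $\xi$ and atoms $\bar x$. These models increase with $\tau$. Nice names have countable support and mention only countably many ranks, so for each $i$ every real lies in some $V^\tau$ with $\tau\in T_i$.

\smallskip
\emph{Step 1: $\R_i\leqT T_i$ for $i\neq2$.} For $i=1,3,5,6$, the generic object at the coordinate given by $\tau\in T_i$ is an $\R_i$-bound for everything coded in $V^\tau$.

For $i=4$, identify $2^\omega$ with $\prod b$ by cutting reals into blocks. Let $\varphi_\tau$ be the generic slalom, and pick $y_\tau(n)\in b(n)\smallsetminus\varphi_\tau(n)$. For $X\in\SN$ there is $z\in\prod b$ that agrees infinitely often with each member of $X$. If $z\in V^\tau$, then $y_\tau\neq^*z$, so $y_\tau\notin X$.

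\smallskip
\emph{Step 2: $L_j\leqT\R_j$ for all $j$.} For each real $y$ choose a nice name, and choose $x_0(y)\in L_j$ above all atoms of $L_j$ in its support. For $j=1,5,6$ use the maps $x\mapsto c_{0,x}$ and $y\mapsto x_0(y)$. For $j=3$ replace the first map by $x\mapsto N(c_{0,x})$. These are Tukey connections by Theorem~\ref{unb}.

For $j=2,4$ use $x\mapsto X_x$, where
\[
X_x=\bigcap_{\xi<\nu}\ \bigcap_{f\in\omega^\omega\cap V_\xi}O(c_{\xi,x},f)\in\SN.
\]
If $j=4$ and $x\not\leq x_0(y)$, then $y\in X_x$ by Theorem~\ref{unb}(4), as required.

Let $j=2$ and $Y\in\SN$. Since $Y$ is null, it misses a nonempty closed set $K$ all of whose nonempty relatively open subsets have positive measure. It suffices to show that $X_x\cap K\neq\emptyset$ whenever $x\not\leq x_0(K)$. Let $K$ be coded in $V_\zeta$. In $V_\zeta[c_\zeta]$ there is a point $z\in K$ that lies in all relatively dense open subsets of $K$ coded in $V_\zeta$. Let $f\in V_\xi$. If $\xi<\zeta$, then $O(c_{\xi,x},f)$ is dense in $K$ by Theorem~\ref{unb}(2), so it contains $z$. If $\xi\geq\zeta$, then $c_{\xi,x}$ is Cohen over $V_\xi[c_\zeta]$, so again $z\in O(c_{\xi,x},f)$. Thus $z\in X_x$.

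Steps 1 and 2 give all the values except those of $\add(\SN)$ and $\cof(\SN)$. They also give $\add(\SN)\leq\theta_2$ and $\lambda_2\leq\cof(\SN)$.

\smallskip
\emph{Step 3: $\SN\leqT T_2^\kappa$.} This yields $\add(\SN)\geq\theta_2$ and $\cof(\SN)\leq(\lambda_2^\kappa)^V$. Bounds of this form with exponent $\dd$ appear in~\cite{CM25}. The smaller exponent is what allows $\cof(\SN)<\dd$.

For $f\in\omega^\omega$ let $\zeta(f)$ be least with $f\in V_{\zeta(f)}$. Writing $c=c_{\zeta(f)}$, put
\[
W_f=\Big\{n:\ell_c(n)\geq f(i)\text{ for all }i\leq\sum_{m\leq n}h_c(m)\Big\}.
\]
This set is infinite, because $c$ is Cohen over $V_{\zeta(f)}$ and $h_c\rs(n+1)$ is determined by $c\rs(2n+1)$. Enumerate it as $w_0<w_1<\cdots$, and put $g_f(k)=\ell_c(w_k)$.

For $\tau=(\xi,\bar x)\in T_2$ with $\xi>\zeta(f)$, let $\varphi$ be the generic slalom at $(\xi,2,\bar x,\zeta(f))$, and put
\[
Y(f,\tau)=\{y\in2^\omega:\exists^\infty n\in W_f\colon y\rs\ell_c(n)\in\varphi(n)\}.
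\]
For other $\tau$ put $Y(f,\tau)=\emptyset$. List the strings in the sets $\varphi(n)$, $n\in W_f$, in order of $n$. The $i$th string has length at least $f(i)$, so $Y(f,\tau)$ is covered by a sequence of height at least $f$. Moreover:
\begin{itemize}
\item[$(**)$] If $\xi>\zeta(f)$, $f,\sigma\in V^\tau$ and $g_f\leq^*\hgt_\sigma$, then $[\sigma]_\infty\subseteq Y(f,\tau)$.
\end{itemize}
Indeed, $V^\tau$ contains some $z\in\prod a_c$ with $z(w_k)=\sigma(k)\rs g_f(k)$ for almost all $k$, and $z\in^*\varphi$.

Call $F\subseteq\omega^\omega$ \emph{uniform} if for every $X\in\SN$ we have $X\subseteq\bigcap_{f\in F}Y(f,\tau)$ for all sufficiently large $\tau\in T_2$. Suppose that $\F$ is a family of uniform sets whose union is dominating. Then $\SN\leqT T_2^{\F}$, as witnessed by
\[
\langle\tau_F:F\in\F\rangle\mapsto\bigcap_{F\in\F}\bigcap_{f\in F}Y(f,\tau_F)\in\SN.
\]
By $(**)$, singletons are uniform. This settles the case $\kappa=\lambda_5=\dd$.

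Now let $\lambda_5>\lambda_2$ be regular, so that $A_5=\theta_5\times\lambda_5$. For $a=(\xi,\beta,x_6)\in\nu\times\theta_5\times A_6$ and $\alpha<\lambda_5$, let $d_{a,\alpha}$ be the Hechler real of rank $\xi$ with atoms $(\beta,\alpha)$ and $x_6$. Each $g\in\omega^\omega$ has an $a$ such that $g\leq^*d_{a,\alpha}$ for all large $\alpha$. For $\tau\in T_2$ put
\[
F_{a,\tau}=\{f\in\omega^\omega\cap V^\tau:g_f\leq^*d_{a,\alpha}\text{ for all large }\alpha\}.
\]
This set is uniform. To see this, let $X\in\SN$, and for each $\alpha$ choose $\sigma_\alpha$ of height $d_{a,\alpha}$ with $X\subseteq[\sigma_\alpha]_\infty$. As $\dd(T_2)<\lambda_5$, some $V^{\tau'}$ with $\tau'\in T_2$ contains $\sigma_\alpha$ for unboundedly many $\alpha$. We may take $\tau'\geq\tau$ of larger rank. Then $(**)$ applies to every $f\in F_{a,\tau}$ at every point of $T_2$ above $\tau'$.

Fix $x_2\in L_2$ and $x_4\in L_4$, and let $T'=\nu\times\{x_2\}\times\{x_4\}\times A_6\subseteq T_2$. The real $d_{a,\alpha}$ has a name whose support consists of its two atoms. Since $5\notin J_2$, it lies in $V^\tau$ for some $\tau\in T'$. So the union of the sets $F_{a,\tau}$ with $\tau\in T'$ is dominating. There are at most $\lambda_6$ such sets, which completes Step 3.

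\smallskip
\emph{Step 4: $\nu^\nu\leqT\SN$.} Under additional hypotheses this connection is in~\cite{Yor,CM25}; here we only use the Cohen reals. For $\alpha<\nu$ choose a perfect set $Z_\alpha$ contained in every dense open set coded in $V_\alpha$. Cohen forcing adds such a set. For $z\in\nu^\nu$ put
\[
B_z=\bigcup_{\alpha<\nu}(Z_\alpha\cap V_{z(\alpha)}).
\]
Let $f\in V_\beta$. The dense open set $O(\mathrm{id},f)$ contains $Z_\alpha$ for all $\alpha\geq\beta$. The rest of $B_z$ lies in $V_\gamma$ for some $\gamma\in[\beta,\nu)$, and hence in $O(c_\gamma,f)$. So for every $f$ the set $B_z$ is covered by two sequences of height $f$, and therefore $B_z\in\SN$.

Given $Y\in\SN$, no $Z_\alpha$ is contained in $Y$, because perfect sets are not in $\SN$. Choose $z_Y(\alpha)$ such that $V_{z_Y(\alpha)}$ contains a point of $Z_\alpha\smallsetminus Y$. Then $B_z\subseteq Y$ implies $z\leq z_Y$. Hence $\dd_\nu\leq\cof(\SN)$.
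\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Name the assigned values $\theta_i$ and $\lambda_i$ as in Theorem~\ref{B}, and put $\lambda_2=\lambda_4$ and $\nu=\lambda_6$. Let $\lambda>\lambda_4$ be the value assigned to $\cof(\SN)$. First add $\lambda$ Cohen subsets of $\nu$. Under GCH this preserves cofinalities, adds no countable sequences of ordinals, and forces $\dd_\nu=\lambda=\lambda^{\lambda_4}$. Now apply Theorem~\ref{B}. Since $\lambda_5$ is regular, $\kappa\leq\lambda_4$ in both cases. So $\lambda=\dd_\nu\leq\cof(\SN)\leq\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Assume GCH. Then $\cof([\lambda]^{<\theta})=\lambda$ whenever $\mathrm{cf}(\lambda)\geq\theta$. Theorem~\ref{B} imposes no relation between $\theta_3$ and $\theta_5$, or between $\lambda_3$ and $\lambda_5$. Taking singular $\lambda_i$ of cofinality $\theta_6$ gives (a). Part (b) is an instance of Theorem~\ref{A}.
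\end{proof}

\section{Open problems}\label{sec:open}

A finite support iteration of nontrivial ccc posets whose length has uncountable cofinality forces $\non(\M)\leq\cov(\M)$, and also $\cov(\SN)\leq\cov(\M)$ by~\cite{Paw90}. Among the strict orders compatible with these two inequalities, Theorem~\ref{A} misses exactly those with $\non(\M)<\cov(\SN)$.

\begin{question}
Can~\eqref{extra} be weakened to $\max\{\non(\M),\cov(\SN)\}\leq\cov(\M)$ in Theorem~\ref{A}? Which orders with $\cov(\M)<\non(\M)$ are consistent?
\end{question}

Our models satisfy $\bb\leq\nu<\dd_\nu\leq\cof(\SN)$. So they leave open the last of the proposed lower bounds for $\cof(\SN)$, as well as Yorioka's question.

\begin{question}[\cite{CRS,Yor}]
Is $\bb\leq\cof(\SN)$ a theorem of ZFC? Is $\cof(\SN)=\aleph_1$ consistent?
\end{question}

\end{document}
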